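\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{tconj}{Transversality Conjecture}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ann}{Ann}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\oth}{\mathbin{\widehat{\otimes}}}
\newcommand{\opi}{\overline{\pi}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

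\title[A Length Count for Intersection Multiplicity]{A Length Count for Serre's Intersection Multiplicity in the Unramified Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an unramified regular local ring, two modules of complementary dimension whose supports meet only at the closed point have intersection multiplicity at least the product of their Hilbert--Samuel multiplicities. This is a theorem of Skalit, also known to Gabber. We derive it from a triangular presentation of a module of finite length and a comparison of two lengths. A refinement of the same count shows that equidimensional modules attain the bound only when their tangent cones meet trivially. This proves the unramified case of a conjecture of Skalit.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ and $N$ be finitely generated modules over a regular local ring $(A,\fm)$, and assume that $M\otimes_A N$ has finite length. Their intersection multiplicity is the Euler characteristic
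\[ \chi^A(M,N)=\sum_{i\geq 0}(-1)^i\,\ell(\Tor_i^A(M,N)). \]
Serre \cite{Serre} proved that $\dim M+\dim N\leq\dim A$. He conjectured that $\chi^A(M,N)$ is zero when this inequality is strict and positive otherwise, and he verified this when $\hat A$ is a power series ring over a field or a complete discrete valuation ring (DVR). For general $A$, vanishing is due to Roberts \cite{Roberts} and Gillet--Soul\'e \cite{GS}, and non-negativity to Gabber (see \cite{Berthelot}). Positivity was recently proved by OpenAI \cite{OpenAI}, and then in other ways by Ma \cite{Ma} and Lau \cite{Lau}.

Our subject is a quantitative form of positivity. Write $e(M)$ for the Hilbert--Samuel multiplicity of $M$. When $A$ contains a field and the dimensions are complementary, Serre's argument gives $\chi^A(M,N)\geq e(M)e(N)$. Skalit \cite{Skalit} extended this bound as follows, and recorded that Gabber had known it earlier.

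\begin{thmA}
Let $(A,\fm)$ be a regular local ring. Assume that $A$ contains a DVR $R_0$ whose residue field is perfect and whose uniformizer $\pi$ lies in $\fm\setminus\fm^2$. Then
\[ \chi^A(M,N)\geq e(M)e(N) \]
for all finitely generated $M$ and $N$ with $\ell(M\otimes_AN)<\infty$ and $\dim M+\dim N=\dim A$.
\end{thmA}

The choice $R_0=\mathbb Z_{(p)}$ covers the unramified rings of mixed characteristic.

Like Skalit, we begin with Serre's reduction to the diagonal. The problem that remains is to bound from below the multiplicity of a completed tensor product $M\oth_RN$ over a complete DVR $R$. Skalit \cite[Thm.~2.2]{Skalit} does this by making the residue field algebraically closed, passing to prime quotients, projecting onto a hypersurface by means of a minimal reduction, and following multiplicities through the projection with the help of integral closure. His is the only earlier proof that we know. We replace all of these steps with a direct count (Theorem~\ref{count}), which bounds every value of the Hilbert--Samuel function of $M\oth_RN$, for arbitrary $M$ and $N$.

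The count itself is classical. An element $x$ of the maximal ideal $\mathfrak n$ of a local ring $S$ defines a map $S/\mathfrak n^t\to S/\mathfrak n^{t+1}$, whose cokernel must have length at least $\ell(\mathfrak n^t/\mathfrak n^{t+1})$; see, for instance, Singh \cite{Singh}. If $R=k[[\pi]]$, one can apply this to $\pi\otimes1-1\otimes\pi$ acting on $M\oth_kN$. In mixed characteristic there is no such tensor product over $k$. Our observation is that a triangular presentation of $M/\fm^{t+1}M$ over $R$ provides a substitute for both the module and the operator.

The same count also tells us when the bound is attained. Skalit proposed the following answer \cite[Conj.~I]{Skalit}, \cite[Conj.~1.2]{Skalit2}.

\begin{tconj}
Let $M$ and $N$ be equidimensional finitely generated modules over a regular local ring $A$, with $\ell(M\otimes_AN)<\infty$ and $\dim M+\dim N=\dim A$. Then $\chi^A(M,N)\geq e(M)e(N)$, and the two sides agree exactly when $\gr M\otimes_{\gr A}\gr N$ has dimension zero.
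\end{tconj}

The last condition means that the strict transforms of the two supports are disjoint on the blowup of the closed point. Tennison \cite{Tennison} showed that it implies equality. Skalit proved the converse in equal characteristic and, under various extra hypotheses, in the unramified case \cite[Thms.~B, C, E]{Skalit}. The case $\dim(\gr M\otimes_{\gr A}\gr N)\leq1$ is treated in \cite[Cor.~D]{Skalit2} for unramified $A$ and in \cite[\S1.3]{OpenAI} for all $A$. For unramified rings we remove the extra hypotheses.

\begin{thmB}
The Transversality Conjecture holds whenever $\hat A$ is a power series ring over a complete DVR.
\end{thmB}

This applies to the rings of Theorem~A and to equicharacteristic regular local rings of positive dimension. We make no claim about other ramified rings. The use of Rees's theorem in the proof is taken from \cite{Skalit}.

Theorem~A needs only Sections 1.1, 1.2, 2.1 and 3.1. The remaining subsections concern equality.

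\section{Background on Multiplicities}

The letters $M$, $N$ and $L$ denote finitely generated modules over Noetherian local rings, and $\dim 0=-\infty$.

\subsection{Hilbert Series}
For a module $M$ over $(A,\fm)$, put $M_i=\fm^iM$, with $M_i=M$ for $i\leq0$. Put $\gr M=\bigoplus M_i/M_{i+1}$ and $h_M(i)=\ell(M_i/M_{i+1})$. If $\fa\subseteq\fm$ is an ideal with $\ell(M/\fa M)<\infty$ and $d\geq\dim M$, set
\[ e_\fa(d,M)=\lim_{t\to\infty}\frac{d!}{t^d}\,\ell(M/\fa^{t+1}M). \]
This is additive on short exact sequences and vanishes for $d>\dim M$. We drop the subscript when $\fa=\fm$, so that $e(M)=e(\dim M,M)$.

The series $\sum h_M(i)z^i$ equals $f_M(z)/(1-z)^{\dim M}$, where $f_M$ is a polynomial with $f_M(1)=e(M)$. Given two modules, define
\[ g(t)=\sum_{i+j=t}h_M(i)h_N(j). \]
If $\dim M+\dim N=n+1\geq1$, then $\sum g(t)z^t=f_M(z)f_N(z)/(1-z)^{n+1}$, and therefore
\begin{equation}\label{growth}
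g(t)=e(M)e(N)\,\frac{t^n}{n!}+o(t^n).
\end{equation}

\subsection{Three Theorems of Serre}
We use the following results from \cite[IV.A.3, V.B.5, V.B.6]{Serre}.

\begin{thm}\label{serre}\leavevmode
\begin{itemize}
\item[(a)] Let $\fd=(\delta_1,\dots,\delta_n)$ be a proper ideal of a local ring, with $\ell(L/\fd L)<\infty$. Then $\dim L\leq n$, and the Koszul homology satisfies
\[ \sum_i(-1)^i\ell(H_i(\delta_1,\dots,\delta_n;L))=e_\fd(n,L). \]
\item[(b)] If $\fp,\fq$ are primes of a regular ring and $\fr$ is a minimal prime of $\fp+\fq$, then $\hgt\fr\leq\hgt\fp+\hgt\fq$. In particular, over a regular local ring $A$, the condition $\ell(M\otimes_AN)<\infty$ forces $\dim M+\dim N\leq\dim A$.
\item[(c)] If $A$ is a power series ring over a complete DVR, $\ell(M\otimes_AN)<\infty$ and $\dim M+\dim N<\dim A$, then $\chi^A(M,N)=0$.
\end{itemize}
\end{thm}

\subsection{Tangent Cones}
This subsection is used only for Theorem~B. Its two lemmas are applications of the usual deformation to the tangent cone.

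For a local ring $(A,\fm)$, let $\mca=\bigoplus_{i\in\mathbb Z}\fm^iu^{-i}\subseteq A[u,u^{-1}]$ be the extended Rees algebra. For an ideal $\fa$, let $\fa^*=\fa A[u,u^{-1}]\cap\mca$. Then $\mca[u^{-1}]=A[u,u^{-1}]$ and $\mca/(\fa^*+u\mca)=\gr(A/\fa)$. If $\fp$ is prime, then $\fp^*$ is a prime of the same height, as one sees by inverting $u$.

\begin{lem}\label{support}
$\Supp(\gr M)$ is the union of the sets $\Supp(\gr(A/\fp))$, where $\fp$ runs over the minimal primes of $\Supp M$.
\end{lem}
\begin{proof}
The finite $\mca$-module $\bigoplus_{i\in\mathbb Z}M_iu^{-i}$ has annihilator $(\Ann M)^*$, whose radical is $\bigcap\fp^*$. Its reduction modulo $u$ is $\gr M$.
\end{proof}

A statement like the next one, for hypersurface sections, is \cite[Prop.~3.7]{Skalit}.

\begin{lem}\label{cones}
Let $\fp,\fq$ be primes of a regular local ring $A$, and suppose that the ring $S=\gr(A/\fp)\otimes_{\gr A}\gr(A/\fq)$ has dimension at most $\dim A-\hgt\fp-\hgt\fq$. Then the surjection $S\to\gr(A/(\fp+\fq))$ has nilpotent kernel.
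\end{lem}
\begin{proof}
The ring $\mca$ is regular, because $u$ is a non-zerodivisor and both $\mca[u^{-1}]$ and $\mca/u\mca=\gr A$ are regular. Let $\fr$ be a minimal prime of $\fp^*+\fq^*$. By Theorem~\ref{serre}(b), $\hgt\fr\leq\hgt\fp+\hgt\fq$.

Suppose that $u\in\fr$. Then $\fr/u\mca$ is a prime of height $\hgt\fr-1$ in the polynomial ring $\gr A$. So $\mca/\fr$ is a quotient of $S$ of dimension greater than $\dim A-\hgt\fp-\hgt\fq$, contrary to the hypothesis. Thus $u\notin\fr$.

The ideals $(\fp+\fq)^*$ and $\fp^*+\fq^*$ agree after inverting $u$. Hence $(\fp+\fq)^*$ lies in every such $\fr$, that is, in the radical of $\fp^*+\fq^*$. Now reduce modulo $u$.
\end{proof}

We also quote two published theorems.

\begin{thm}[Rees \cite{Rees}]\label{rees}
Let $(S,\mathfrak n)$ be a complete equidimensional local ring of dimension $d$, and let $\fa$ be an $\mathfrak n$-primary ideal with $e_\fa(d,S)=e(S)$. Then $\mathfrak n^{r+1}=\fa\mathfrak n^r$ for some $r$.
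\end{thm}

\begin{thm}[Tennison \cite{Tennison}]\label{tennison}
Let $M$ and $N$ be quotients of a regular local ring $A$ by prime ideals, with $\ell(M\otimes_AN)<\infty$ and $\dim M+\dim N=\dim A$. If $\gr M\otimes_{\gr A}\gr N$ has dimension zero, then $\chi^A(M,N)=e(M)e(N)$.
\end{thm}

\section{Hilbert Functions of Completed Tensor Products}

Let $R$ be a complete DVR with uniformizer $\pi$ and residue field $k$. Write $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$, and put
\[ A=R[[X]],\qquad B=R[[Y]],\qquad C=R[[X,Y]]. \]
These rings all have residue field $k$, so lengths may be measured over $R$. For an $A$-module $M$ and a $B$-module $N$, the completed tensor product is the $C$-module
\[ L=M\oth_RN=M\otimes_AC\otimes_BN. \]
We have $\fm_C=\fm_AC+\fm_BC$ and $C/(\fm_A^{t+1}C+\fm_B^{t+1}C)=A/\fm_A^{t+1}\otimes_RB/\fm_B^{t+1}$. Consequently
\begin{equation}\label{trunc}
L/\fm_C^{t+1}L\;\cong\;(M\otimes_RN)\Big/\sum_{i=0}^{t+1}\im(M_i\otimes_RN_{t+1-i}).
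\end{equation}

\subsection{The Length Count}

\begin{thm}\label{count}
For all $M$, $N$ and $t\geq0$,
\[ \ell(L/\fm_C^{t+1}L)\;\geq\;g(t)=\sum_{i+j=t}h_M(i)h_N(j). \]
\end{thm}
\begin{proof}
Lift a homogeneous $k$-basis of $\bigoplus_{i\leq t}M_i/M_{i+1}$ to elements $x_1,\dots,x_s$ of $M/M_{t+1}$, and let $w_a$ be the degree of the $a$-th basis vector. The $x_a$ with $w_a\geq i$ generate $M_i/M_{t+1}$ over $R$. Since $\pi M_i\subseteq M_{i+1}$, there are relations
\[ \pi x_a=\sum_{b\,:\,w_b>w_a}c_{ab}\,x_b\qquad(c_{ab}\in R,\ 1\leq a\leq s). \]
When the $x_a$ are ordered by degree, the matrix of these relations is triangular with $\pi$ on the diagonal. Its cokernel therefore has length $s=\ell(M/M_{t+1})$, so the relations are a presentation of $M/M_{t+1}$ over $R$.

Tensoring with $N$ identifies $(M/M_{t+1})\otimes_RN$ with the cokernel of the endomorphism
\[ \phi(y\varepsilon_a)=\pi y\varepsilon_a-\sum_{b\,:\,w_b>w_a}c_{ab}\,y\varepsilon_b
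\qquad\text{of}\qquad V=\bigoplus_{a=1}^sN\varepsilon_a, \]
where $y\varepsilon_a$ corresponds to $x_a\otimes y$. Filter $V$ by
\[ F^r=\bigoplus_{a=1}^sN_{r-w_a}\varepsilon_a. \]
Then $\phi(F^r)\subseteq F^{r+1}$, since $\pi N_j\subseteq N_{j+1}$ and $w_b\geq w_a+1$ in the sum. The image of $F^{t+1}$ in $\coker\phi$ is $\sum_ax_a\otimes N_{t+1-w_a}$, which is the sum of the images of the $M_i\otimes_RN_{t+1-i}$. By \eqref{trunc},
\begin{equation}\label{coker}
L/\fm_C^{t+1}L\;\cong\;\coker\bigl(V/F^t\xrightarrow{\ \phi\ }V/F^{t+1}\bigr).
\end{equation}
The length of a cokernel is at least the length of the target minus that of the source. Here the difference is $\ell(F^t/F^{t+1})=\sum_ah_N(t-w_a)=g(t)$.
\end{proof}

\subsection{A Refinement}
Grade $G=\gr M\otimes_k\gr N$ by total degree, so that $\ell(G_t)=g(t)$. Let $\opi$ be the initial form of $\pi$, and put
\[ \theta=\opi\otimes1-1\otimes\opi,\qquad \overline G=G/\theta G=\gr M\otimes_{k[\opi]}\gr N. \]
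Thus $\overline G$ is a graded module over $\gr C=\gr A\otimes_{k[\opi]}\gr B$.

\begin{prop}\label{refined}
For $t\geq1$ we have $\ell(L/\fm_C^{t+1}L)\geq g(t-1)+\ell(\overline G_t)$. In particular, if $\dim M+\dim N=n+1$, $\dim L\leq n$ and $e(n,L)=e(M)e(N)$, then $\dim\overline G\leq n$.
\end{prop}
\begin{proof}
Keep the notation of the previous proof. For $r\leq t$, the rule $y\varepsilon_a\mapsto\overline{x}_a\otimes\overline y$ identifies $F^r/F^{r+1}$ with $G_r$. For $w_a<t$ we have $\opi\,\overline{x}_a=\sum_{w_b=w_a+1}c_{ab}\overline{x}_b$, so the map $F^{t-1}/F^t\to F^t/F^{t+1}$ induced by $\phi$ is multiplication by $-\theta$. The image of $\phi$ in $V/F^{t+1}$ therefore has length at most $\ell(V/F^{t-1})+\ell(\theta G_{t-1})$. By \eqref{coker},
\[ \ell(L/\fm_C^{t+1}L)\geq g(t-1)+g(t)-\ell(\theta G_{t-1})=g(t-1)+\ell(\overline G_t). \]
Under the additional hypotheses, this and \eqref{growth} give $\ell(\overline G_t)=o(t^n)$, which means that $\dim\overline G\leq n$.
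\end{proof}

\section{Application to Intersection Multiplicity}

\subsection{Proof of the Lower Bound}
We need two standard preparations, and include their proofs. The first is a form of Cohen's structure theorem, argued as in \cite[\S29]{Matsumura} and \cite[Lem.~3.2]{Skalit}. The second is Serre's reduction to the diagonal \cite[V.B]{Serre}.

\begin{lem}\label{cohen}
Under the hypotheses of Theorem~A, $\hat A\cong R[[X_1,\dots,X_n]]$ for a complete DVR $R$ with uniformizer $\pi$.
\end{lem}
\begin{proof}
Extend $\pi$ to a regular system of parameters $\pi,z_1,\dots,z_n$. The complete DVR $R=\hat A/(z_1,\dots,z_n)$ is flat over $R_0$ and has uniformizer $\pi$. Its residue field is separable over the perfect field $R_0/\pi R_0$. Hence $R$ is formally smooth over $R_0$ for the $\pi$-adic topology \cite[Thms.~26.9, 28.10]{Matsumura}, and $R\to A/\fm$ lifts to an $R_0$-algebra map $R\to\hat A$. Sending $X_i$ to $z_i$ gives a surjection $R[[X]]\to\hat A$ between domains of the same dimension, which must be an isomorphism.
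\end{proof}

Now let $M$ and $N$ both be modules over $A=R[[X]]$. Regard $N$ as a $B$-module by renaming the variables, and form $L=M\oth_RN$. Put $\delta_i=X_i-Y_i$ and $\fd=(\delta_1,\dots,\delta_n)\subseteq C$.

\begin{lem}\label{diagonal}
If $\ell(M\otimes_AN)<\infty$ and $\pi$ is a non-zerodivisor on $N$, then $\dim L\leq n$ and $\chi^A(M,N)=e_\fd(n,L)$.
\end{lem}
\begin{proof}
Let $E=C\otimes_BN=N[[X]]$. The sequence $X_1,\dots,X_n,\pi$ is $E$-regular, so $\Tor_1^A(k,E)=0$. As $E$ is finite over $C$, it is flat over $A$ by the local criterion \cite[Thm.~22.3]{Matsumura}. Since $C=B[[\delta_1,\dots,\delta_n]]$, the sequence $\delta_1,\dots,\delta_n$ is also $E$-regular, with quotient $N$. Its Koszul complex on $E$ is thus a flat resolution of $N$ over $A$. Tensoring with $M$ gives $\Tor_i^A(M,N)\cong H_i(\delta_1,\dots,\delta_n;L)$, and Theorem~\ref{serre}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
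Completion changes none of the lengths or dimensions involved. By Lemma~\ref{cohen} we may assume that $A=R[[X]]$, of dimension $n+1$.

Let $M'\subseteq M$ and $N'\subseteq N$ be the $\pi$-power torsion submodules. Their supports are those of $M'/\pi M'$ and $N'/\pi N'$, so Theorem~\ref{serre}(b) for the regular ring $A/\pi A$ gives $\dim M'+\dim N'\leq n$. By symmetry we may assume that $\dim N'<\dim N$. Replacing $N$ by $N/N'$ then preserves $\dim N$ and $e(N)$, and it preserves $\chi^A(M,N)$ by Theorem~\ref{serre}(c). So we may assume that $\pi$ is a non-zerodivisor on $N$.

Lemma~\ref{diagonal}, the inclusion $\fd\subseteq\fm_C$, Theorem~\ref{count} and \eqref{growth} now give, in this order,
\begin{equation}\label{chain}
\chi^A(M,N)=e_\fd(n,L)\geq e(n,L)\geq\lim_{t\to\infty}\frac{n!}{t^n}\,g(t)=e(M)e(N).
\end{equation}
This proves the theorem.
\end{proof}

The hypothesis on $R_0$ entered only through Lemma~\ref{cohen}. The bound therefore holds whenever $\hat A$ is a power series ring over a complete DVR.

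\subsection{Equality and Transversality}

\begin{proof}[Proof of Theorem B]
Completion preserves $\gr M$ and $\gr N$. It also preserves equidimensionality, since by flatness the minimal primes of $\fp\hat A$ have the same height as $\fp$. So let $A=R[[X]]$.

By prime filtrations, additivity and Theorem~\ref{serre}(c),
\[ \chi^A(M,N)-e(M)e(N)=\sum_{\fp,\fq}\ell(M_\fp)\ell(N_\fq)\bigl[\chi^A(A/\fp,A/\fq)-e(A/\fp)e(A/\fq)\bigr], \]
where $\fp$ and $\fq$ run over the minimal primes of the two supports. We have just shown that each bracket is non-negative. Together with Lemma~\ref{support}, this reduces us to the case $M=A/\fp$ and $N=A/\fq$. As in the proof of Theorem~A, we may assume that $\pi\notin\fq$. In view of Theorem~\ref{tennison}, it remains to show that $\chi^A(M,N)=e(M)e(N)$ implies $\dim(\gr M\otimes_{\gr A}\gr N)=0$. Assume this equality, so that equality holds throughout \eqref{chain}.

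Write $L=C/(P+Q)$, where $C/P=M[[Y]]$ and $C/Q=N[[X]]$. The ideals $P$ and $Q$ are prime, and
\[ \dim C-\hgt P-\hgt Q=(2n+1)-(n+1)=n. \]
By Theorem~\ref{serre}(b), every component of $L$ has dimension at least $n$. Since $\dim L\leq n$, the complete local ring $L$ is equidimensional of dimension $n$. The equality $e_\fd(n,L)=e(n,L)$ and Theorem~\ref{rees} give $\fm_C^{r+1}L=\fd\fm_C^rL$ for some $r$. Hence $\gr L/(\overline\delta_1,\dots,\overline\delta_n)$ has dimension zero, where $\overline\delta_i=\overline X_i-\overline Y_i$.

The equality $e(n,L)=e(M)e(N)$ and Proposition~\ref{refined} give $\dim\overline G\leq n$. Moreover $\gr(C/P)=(\gr M)[\overline Y]$ and $\gr(C/Q)=(\gr N)[\overline X]$, so
\[ \overline G=\gr(C/P)\otimes_{\gr C}\gr(C/Q). \]
By Lemma~\ref{cones}, the surjection $\overline G\to\gr L$ has nilpotent kernel. Therefore
\[ \gr M\otimes_{\gr A}\gr N=\overline G/(\overline\delta_1,\dots,\overline\delta_n) \]
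has dimension zero as well.
\end{proof}

Theorems B, C and E of \cite{Skalit} are special cases of Theorem~B, apart from the trivial case in which $A$ is a field. We finish by recovering Theorem~D of that paper.

\begin{cor}
In the setting of Theorem~A, suppose that $\pi$ is a non-zerodivisor on both modules and that $\chi^A(M,N)=e(M)e(N)$. Then at least one of the equalities $e(M/\pi M)=e(M)$ and $e(N/\pi N)=e(N)$ holds.
\end{cor}
\begin{proof}
After completing, \eqref{chain} and Proposition~\ref{refined} give $\dim\overline G\leq n$. The module $\overline G$ maps onto $(\gr M/\opi\gr M)\otimes_k(\gr N/\opi\gr N)$. Since $\dim M+\dim N=n+1$, we may assume by symmetry that $\dim(\gr M/\opi\gr M)<\dim M$. For a non-zerodivisor $\pi$ on $M$, this inequality implies $e(M/\pi M)=e(M)$ by \cite[Thm.~3.2(1)]{FV}.
\end{proof}

\end{document}
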